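# Partial normal hyperbolicity and center manifolds for elliptic equations in cylinders without spectral gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Center manifold theorems for invariant sets of ill-posed equations take an exponential trichotomy along the set as a hypothesis. We prove that this hypothesis holds automatically for semilinear elliptic systems in a cylinder, for any bounded cross-section and at any amplitude, in two cases. The first is every uniquely ergodic compact set of solutions in a three-dimensional cylinder. The second is every smooth even Diophantine torus of a scalar or gradient equation in any dimension. In both cases the set lies in a finite-dimensional $C^1$ center manifold, which contains all nearby entire solutions and persists under perturbation. The linear result behind the first case is sharp: for coefficients with a uniform time average, the spectral gap condition is replaced by a bounded cluster condition, which is necessary and sufficient.

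## 1. Introduction

### 1.1. Motivation

Let $Q\subset\mathbb R^d$ be bounded and open, and consider

$$\partial_t^2u+\Delta_xu=f(x,u)\ \text{ in }\mathbb R\times Q,\qquad u=0\ \text{ on }\mathbb R\times\partial Q,\qquad u\in\mathbb R^n.\tag{E}$$

With $t$ read as time, (E) is a basic example of an ill-posed evolution equation. One would like to reduce it to an ordinary differential equation near a given compact set of solutions.

Chen [Che26] extended the center manifold theorems of Chow, Liu and Yi [CLY00] and of Bonatti and Crovisier [BC16] to Banach spaces and to ill-posed equations in discrete time. The invariant set must be *partially normally hyperbolic*: it has an exponential trichotomy and is tangent to the center bundle. Chen points out that the spectral theory needed to verify this is largely missing for ill-posed equations. In the application of [Che26] to tori of the Boussinesq equation, the trichotomy is inherited from a nearby equilibrium.

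For (E), the following cases are understood.

1. Center manifolds exist at solutions independent of $t$ (Kirchgässner [Kir82], Mielke [Mie88]). Small quasi-periodic solutions can be found on them [PV17]. The a posteriori KAM theorem for ill-posed equations of de la Llave and Sire [dlLS19] takes a trichotomy as input.
2. At periodic solutions one has Floquet theory [Kuc93] and center manifolds [Mie94a, KT19]. Dichotomies along solitary waves are constructed in [PSS97].
3. If the spectrum of $-\Delta$ on $Q$ has gaps that are large compared with $\operatorname{Lip}f$, all bounded solutions lie on a finite-dimensional manifold [Mie94b, Bab95]. Such gaps exist for $d=1$. The mean gap is bounded for $d=2$ and tends to zero for $d\ge3$.
4. Without large gaps, bounded linear perturbations can produce superexponentially decaying solutions [Mes91, FK23]; compare [Elt20]. Abstract nonlinear models can have infinite-dimensional sets of bounded solutions [MZ02].

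To our knowledge, it was not known whether an invariant torus of large amplitude has a trichotomy or a finite-dimensional center manifold in the absence of gaps.

### 1.2. An informal account of the main results

**Theorem A.** *In a three-dimensional cylinder, every uniquely ergodic compact set of solutions of (E) is partially normally hyperbolic and lies in a finite-dimensional $C^1$ center manifold.*

This covers every bounded quasi-periodic or almost periodic solution, together with finitely many orbits homoclinic to its hull. There is no condition on frequencies, amplitude, non-degeneracy or the shape of $Q$.

**Theorem B.** *In a cylinder of any dimension, the same holds for every smooth even Diophantine torus of a scalar equation or a gradient system.*

**Theorem C.** *Let $A$ be positive and self-adjoint with compact inverse. The equation $u''=(A+V(t))u$ has exponential dichotomies at arbitrarily large rates, for every bounded continuous $V$ with a uniform time average, if and only if*

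$$\liminf_{\lambda\to\infty}\ \#\{\text{eigenvalues of }A\text{ in }[\lambda-R,\lambda+R]\}<\infty\quad\text{for every }R>0.\tag{BC}$$

The spectral gap condition asks that this lower limit be zero. Condition (BC) holds for every bounded planar cross-section.

### 1.3. The method

**(Step I).** On modes with growth rate close to $\rho$, a bounded potential acts with strength $1/\rho$. These modes need a time of order $\rho$ to interact, so they see only the time average of the potential.

**(Step II).** The averaged operator is in general not self-adjoint. Under (BC), its resolvent is nevertheless uniformly bounded on a sequence of vertical lines. For this we use the artificial lacuna method of Markus and Matsaev; see [Shk16]. For Theorem B we average to high order by finitely many KAM-type steps. Evenness and symmetry keep the averaged operator self-adjoint, so the polynomially small gaps given by Weyl's law suffice.

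**(Step III).** We express both results as differential cone inequalities, as in the theory of inertial manifolds [MS88, Zel14]; a different kind of time averaging is used there in [KSZ23]. We then open a large gap by modifying the equation away from the invariant set. Kuehn and Sulzbach [KS26] open a gap globally and obtain an approximate reduction of parabolic equations. Our modification vanishes near the invariant set, so the reduction is exact. It is also invariant in continuous time.

### 1.4. Structure of this paper

Section 2 fixes the setting and Section 3 states the results. Section 4 treats cone inequalities, which are established in Sections 5 and 6. Section 7 constructs the manifold, and Section 8 completes the proofs.

**Notations.**

- Hilbert spaces are real, and are complexified when needed.
- Eigenvalues are counted with multiplicity.
- $1_I(T)$ is the spectral projection of a self-adjoint operator $T$ for the set $I$, and $p^\perp=\mathrm{id}-p$.
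- $L^2_\tau=\{w:e^{-\tau t}w\in L^2\}$, with the corresponding norm.

## 2. Basic notions: set-up for spatial dynamics

### 2.1. Phase space

We assume that $f$ is measurable in $x$ and $C^2$ in $u$, and that $f,D_uf,D_u^2f$ are bounded when $u$ is bounded. Only solutions with $|u|\le r$ will matter, where $r$ is arbitrary and fixed. We therefore multiply $f$ by a smooth cut-off equal to $1$ for $|u|\le r$ and to $0$ for $|u|\ge2r$.

Let $H=L^2(Q;\mathbb R^n)$, let $A=-\Delta$ with Dirichlet conditions, and let $F(u)=f(\cdot,u)$. By comparison with a cube, $A$ has $O(\lambda^{d/2})$ eigenvalues below $\lambda$. For $d\le2$, counting over disjoint windows in $[\lambda,2\lambda]$ gives (BC).

Put $B=A^{1/2}$, $X=H\times H$ and

$$z=(a,b)=\tfrac1{\sqrt2}\big(B^{1/2}u+B^{-1/2}u',\ B^{1/2}u-B^{-1/2}u'\big).$$

Let $\Lambda=\operatorname{diag}(B,-B)$, $\sigma=\operatorname{diag}(\mathrm{id},-\mathrm{id})$ and $\Gamma z=B^{-1/2}(a+b)/\sqrt2$. Then $u=\Gamma z$ and $|\Gamma z|\le\big||\Lambda|^{-1/2}z\big|$. The truncated equation becomes

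$$z'=\Lambda z+N(z),\qquad N(z)=\sigma\Gamma^*F(\Gamma z).\tag{2.1}$$

A *solution* is a continuous $X$-valued function satisfying the equation in each eigencoordinate of $\Lambda$. On open time intervals these are the usual weak solutions. Likewise $u''=(A+V(t))u$ becomes

$$w'=(\Lambda+M_{V(t)})w,\qquad M_V=\sigma\Gamma^*V\Gamma.\tag{2.2}$$

This makes sense for any positive self-adjoint $A$ with compact inverse.

The map $F$ is bounded, Lipschitz and Gâteaux differentiable, with strongly continuous derivative. Since $\Gamma$ is compact, $N$ is bounded, Lipschitz and $C^1$. We have $DN(z)=M_{V(z)}$ with $V(z)=DF(\Gamma z)$.

We use two standard estimates.

**(R1)** Let $w'=\Lambda w+g$ on $I=(t-1,t+1)$. Then $\big||\Lambda|^{1/2}w(t)\big|$, and the $L^2$ norms of $w'$ and $\Lambda w$ on $(t-\frac12,t+\frac12)$, are at most $C(\|w\|_{L^2(I)}+\|g\|_{L^2(I)})$. This follows by cutting off in time and taking Fourier transforms. In particular, local $L^2$ bounds on $w$ and $g$ give compactness for locally uniform convergence in $X$.

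**(R2)** Let $u,\tilde u$ solve the truncated equations with nonlinearities $f,\tilde f$ on $I$. Then

$$\|u(t)-\tilde u(t)\|_{L^\infty}\le C\big(\sup\nolimits_I|u-\tilde u|_H+\|f-\tilde f\|_\infty\big).$$

Indeed, $|u-\tilde u|$ extended by zero satisfies $\Delta_{t,x}|u-\tilde u|\ge-C|u-\tilde u|-\|f-\tilde f\|_\infty$, and the local maximum principle applies.

### 2.2. Dichotomies and invariant sets

**Definition 2.1.** Consider $w'=(\Lambda+M(t))w$. Let $E^-_\tau(s)$ and $E^+_\tau(s)$ be the sets of values $w(s)$ of solutions of class $L^2_\tau$ on $[s,\infty)$ and on $(-\infty,s]$, respectively. The equation has a *dichotomy at rate $\tau$* if $X=E^-_\tau(s)\oplus E^+_\tau(s)$ with uniformly bounded projections, and these solutions satisfy

$$|w(t)|\le Ce^{\tau(t-s)-\epsilon|t-s|}|w(s)|$$

with $C,\epsilon>0$ independent of $s$.

Dichotomies at rates $\tau_-<0<\tau_+$ give a *trichotomy* $X=X^s\oplus X^c\oplus X^u$, where

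$$X^s=E^-_{\tau_-},\qquad X^c=E^-_{\tau_+}\cap E^+_{\tau_-},\qquad X^u=E^+_{\tau_+}.$$

This follows from the inclusions $E^-_{\tau_-}\subset E^-_{\tau_+}$ and $E^+_{\tau_+}\subset E^+_{\tau_-}$.

Throughout, $\mathcal K$ is a nonempty translation invariant set of solutions on $\mathbb R$, compact for locally uniform convergence in $X$, with $\sup_{\mathcal K}\|u\|_\infty<r$. We put $K=\{z(0):z\in\mathcal K\}$ and $d_K=\operatorname{dist}(\cdot,K)$. The set $\mathcal K$ is *uniquely ergodic* if it carries exactly one translation invariant probability measure.

For a bounded solution $u$, variation of constants shows that $z$ is bounded in $X$. By (R1), the closure of its translates (its *hull*) is such a set $\mathcal K$. The hull is uniquely ergodic if $t\mapsto u(t)\in H$ is almost periodic. It stays so when finitely many bounded orbits homoclinic to it are added.

## 3. Partial normal hyperbolicity: statements

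We say that $\mathcal K$ *admits a center reduction* if there are rates $\tau_-<0<\tau_+$ of arbitrarily large modulus, a number $\delta>0$, and an orthogonal projection $P$ of finite rank, such that an open subset $\Sigma^c$ of a Lipschitz $C^1$ graph over $\operatorname{ran}P$ has the following properties.

**(C1)** (Partial normal hyperbolicity) Along the orbits of $\mathcal K$, the linearized equation has dichotomies at $\tau_\pm$ with uniform constants. The splitting $X^s_k\oplus X^c_k\oplus X^u_k$ is continuous in $k\in K$. Moreover $K\subset\Sigma^c$ and $T_k\Sigma^c=X^c_k$.

**(C2)** (Local invariance) There is a vector field on $\Sigma^c$, of class $C^1$ in the chart $P$, whose integral curves solve (E) and satisfy $|u|\le r$.

**(C3)** (Characterization) Every solution of (E) on $\mathbb R$ with $|u|\le r$ and $d_K(z(t))<\delta$ for all $t$ is such an integral curve.

**(C4)** (Asymptotic phase) For every solution on $[0,\infty)$ with these bounds, there is an integral curve $z_c$, defined for large $t$, with $|z(t)-z_c(t)|=O(e^{\tau_-t})$.

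**(C5)** (Persistence) Let $\tilde f$ be another nonlinearity as in Section 2.1, with $|\tilde f-f|+|D_u\tilde f-D_uf|$ uniformly small for $|u|\le2r$. Then (C2)–(C4) hold for $\tilde f$, with the same $P,\delta,\tau_\pm$. The graph converges to that of $f$ in $C^1_{\rm loc}$ as $\tilde f\to f$.

### 3.1. Main results I: three-dimensional cylinders

**Theorem I.** *If $d\le2$ and $\mathcal K$ is uniquely ergodic, then $\mathcal K$ admits a center reduction.*

**Corollary 3.1.** *If $d\le 2$, the frequencies of a bounded almost periodic solution of (E) span a finite-dimensional vector space over $\mathbb Q$.*

*Proof.* We argue as Cartwright [Car67] does for ordinary differential equations. The hull is a compact abelian group whose dimension is the rank of the frequency module, and it embeds in $\Sigma^c$. ∎

### 3.2. Main results II: tori in any dimension

Call $\omega\in\mathbb R^m$ *Diophantine* if $|\omega\cdot l|\ge c|l|^{-\nu}$ for some $c,\nu>0$ and all nonzero $l\in\mathbb Z^m$. Let $\mathbb T^m=(\mathbb R/2\pi\mathbb Z)^m$.

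**Theorem II.** *Let $d$ be arbitrary. Assume:*

1. *$f$ is $C^\infty$ in $u$, each derivative is bounded when $u$ is bounded, and $D_uf$ is symmetric;*
2. *$U\in C^\infty(\mathbb T^m;L^\infty(Q;\mathbb R^n))$ is even and $\omega$ is Diophantine;*
3. *$U(\theta+\omega t)$ solves (E) for each $\theta$, and the corresponding map $\theta\mapsto z(\theta)\in X$ is an embedding.*

*Then this torus of solutions admits a center reduction.*

### 3.3. Main results III: linear equations

A bounded norm continuous $V:\mathbb R\to L(H)$ has the *uniform mean* $\bar V$ if $T^{-1}\int_t^{t+T}V\to\bar V$ in norm as $T\to\infty$, uniformly in $t$.

**Theorem III.** *Let $A$ be positive and self-adjoint with compact inverse on an infinite-dimensional Hilbert space.*

1. *If (BC) holds and $V$ has a uniform mean, then (2.2) has dichotomies at sequences of rates tending to $+\infty$ and to $-\infty$. No nonzero solution on $[0,\infty)$ decays faster than every exponential.*
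2. *If (BC) fails, there is a continuous $V$, converging in norm as $|t|\to\infty$, for which (2.2) has no dichotomy at any rate.*

**Remark 3.2.** The bundle $X^c$ may contain hyperbolic directions of moderate rate, as is allowed in [Che26], and we give no bound on its dimension. We do not know whether evenness or the symmetry of $D_uf$ can be dropped from Theorem II when $d\ge3$.

## 4. Preliminaries: cone inequalities

From now on $\rho$ runs through a sequence tending to infinity and is assumed large. The symbols $o(\cdot)$ and $O(\cdot)$ refer to this limit and are uniform in the other variables. Constants $C$ and $c_0\in(0,1]$ do not depend on $\rho$. Constants $C_\rho$ and $\gamma\in(0,1]$ may depend on it.

**Definition 4.1.** Let $\Pi=1_{[\rho/2,\,3\rho/2]}(\Lambda)$. A *cone datum at level $\rho$* is a triple $(\tau,J,\tilde\Lambda)$, where $|\tau-\rho|\le1$ and $J,\tilde\Lambda$ are self-adjoint operators commuting with each other and with $\Pi$, such that:

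- On $\operatorname{ran}\Pi$, we have $\|\tilde\Lambda-\Lambda\|\le2$, $\ c_0\le|J|\le c_0^{-1}$ and $J(\tilde\Lambda-\tau)\ge0$.
- On $\ker\Pi$, we have $\tilde\Lambda=\Lambda$. The operator $J$ equals $1$, $-1$, $-c_0/2$ on the spectral subspaces of $\Lambda$ for $(3\rho/2,\infty)$, $(0,\rho/2)$, $(-\infty,0)$, respectively.

For bounded self-adjoint $Y,\dot Y$ and for $w\in D(\Lambda)$, $g\in X$, put

$$\mathcal I(w,g;Y,\dot Y)=\big\langle(J+Y)\big((\Lambda-\tau)w+g\big),w\big\rangle+\tfrac12\langle\dot Yw,w\rangle .$$

A triple $(M,Y,\dot Y)$ satisfies the *cone inequality* if $\mathcal I(w,Mw;Y,\dot Y)\ge\gamma|w|^2$ on $D(\Lambda)$. For a family of triples at one level, $\gamma$ is required to be uniform. The pair $(Y,\dot Y)$ is *small* if

$$\|Y\|+\rho^{-1}\|Y\Lambda\|+\rho^{-1}\|\dot Y\|=o(1).$$

Let $\iota(a,b)=(b,a)$, so that $\iota\Lambda\iota=-\Lambda$ and $\iota M_V\iota=-M_V$. A cone datum at level $-\rho$ is the mirror image $(-\tau,-\iota J\iota,-\iota\tilde\Lambda\iota)$ of one at level $\rho$; its window is $\iota\Pi\iota$. Substitution gives the following rule.

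**(M)** The triple $(M_V,Y,\dot Y)$ satisfies the cone inequality if and only if $(M_V,-\iota Y\iota,\iota\dot Y\iota)$ satisfies it for the mirror datum.

Suppose data at both levels are given, distinguished by subscripts $\pm$. A statement without subscripts applies to both. Put

$$S=J_+\Pi_++J_-\Pi_-,\qquad\kappa_0=c_0\rho/10,\qquad\Lambda_*=\tilde\Lambda_++\tilde\Lambda_--\Lambda+\kappa_0S.$$

Let $P=1_{(\tau_-,\tau_+)}(\Lambda_*)$, which has finite rank. Let $\mathcal L$ be the Hilbert space of $w$ with $e^{-\max(\tau_+t,\,\tau_-t)}w\in L^2(\mathbb R;X)$. It contains the bounded functions and is preserved by translations.

**Lemma 4.2.** *For large $\rho$:*

(a) *Let $(Y,\dot Y)$ be small and $|g|\le o(\rho)|w|$. Then $\mathcal I(w,g+\kappa_0Sw;Y,\dot Y)\ge|w|^2$. If $|\Pi w|\le|w|/2$, then also $\mathcal I(w,g;Y,\dot Y)\ge|w|^2$.*

(b) $\langle(J_--J_+)w,w\rangle\le C|Pw|^2-\frac{c_0}2|w|^2$.

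(c) *For $h\in L^2_\tau$, the equation $w'=\Lambda_*w+h$ has a unique solution in $L^2_\tau$. For $h\in\mathcal L$, it has a unique solution in $\mathcal L$ with prescribed $Pw(0)$. In both cases the Lipschitz constant of $h\mapsto w$ is at most $(c_0\kappa_0)^{-1}$.*

*Proof.* (a) Definition 4.1 gives

$$\langle J(\Lambda-\tau)w,w\rangle\ge2\kappa_0|\Pi^\perp w|^2-C|w|^2,$$

$$\langle JSw,w\rangle\ge c_0^2|\Pi w|^2-\tfrac12|\Pi^\perp w|^2\ge c_0^2|w|^2-2|\Pi^\perp w|^2.$$

All other terms of $\mathcal I$ are $o(\rho)|w|^2$.

(b) On $H\times0$, the operators $\Lambda_*$ and $J_+$ commute and $\Lambda_*>0$. On a common eigenvector, $\Lambda_*-\tau_+$ has the sign of $J_+$ and modulus at least $c_0\kappa_0$. Hence $J_+\ge c_0$ on $\ker P\cap(H\times0)$, while $J_-=c_0/2$ there. The space $0\times H$ is symmetric, and $J_\pm$ commute with $P$.

(c) We have just seen that $\operatorname{dist}(\tau_\pm,\operatorname{spec}\Lambda_*)\ge c_0\kappa_0$. Solve in each eigencoordinate by variation of constants. In $\mathcal L$, integrate from $+\infty$, from $0$ or from $-\infty$, according as the eigenvalue lies above, between or below $\tau_\pm$. The logarithm of the weight has slope between $\tau_-$ and $\tau_+$, so Young's inequality gives the bound. The case of $L^2_\tau$ is the same. ∎

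**Lemma 4.3.** *Let $w'=\Lambda w+g+h$ on $\mathbb R$, with $g,h\in L^2_{\rm loc}$. Let $Y_\pm(t)$ be $C^1$ with $(Y,Y')$ small, and suppose $\mathcal I(w,g;Y,Y')\ge\gamma|w|^2$ almost everywhere at both levels. Then*

$$\|w\|_{L^2_\tau}\le C_\rho\|h\|_{L^2_\tau}\quad\text{if }w\in L^2_\tau,\tag{4.1}$$

$$\|w\|_{\mathcal L}+|w(0)|\le C_\rho\big(|Pw(0)|+\|h\|_{\mathcal L}\big)\quad\text{if }w\in\mathcal L.\tag{4.2}$$

*Proof.* By (R1), $q=\langle(J+Y)w,w\rangle$ is locally absolutely continuous, and

$$(e^{-2\tau t}q)'\ge e^{-2\tau t}\big(\gamma|w|^2-C_\rho|h|^2\big).\tag{4.3}$$

Integration over $\mathbb R$ gives (4.1), since the boundary terms vanish along suitable sequences. For (4.2), integrate over $[0,\infty)$ at level $\rho$ and over $(-\infty,0]$ at level $-\rho$. Adding and using Lemma 4.2(b),

$$\gamma\|w\|_{\mathcal L}^2-C_\rho\|h\|^2_{\mathcal L}\le q_-(0)-q_+(0)\le C|Pw(0)|^2-\tfrac{c_0}4|w(0)|^2.\qquad∎$$

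**Lemma 4.4.** *Let $M(t)$ be continuous with $\|M(t)\|\le C$. Let $Y_\pm(t)$ be $C^1$ with $(Y,Y')$ small, and let $(M(t),Y(t),Y'(t))$ satisfy the cone inequality at both levels. Then for large $\rho$, the equation $w'=(\Lambda+M(t))w$ has dichotomies at $\tau_\pm$. Among such equations the constants are uniform, and the projections are norm continuous under locally uniform convergence of $M$.*

*Proof.* The cone inequality holds for $M+\kappa S$ when $\kappa=0$, and when $\kappa=\kappa_0$ by Lemma 4.2(a). It is affine in $\kappa$, so it holds on $[0,\kappa_0]$. Thus (4.1) holds uniformly for

$$w'=(\Lambda+M+\kappa S)w+h.$$

At $\kappa=\kappa_0$ this is an $O(1)$ perturbation of the equation in Lemma 4.2(c), so it is solvable in $L^2_\tau$. By the method of continuity it is uniquely solvable at $\kappa=0$. The same holds for the weight $e^{-\tau t+\epsilon|t|}$ with small $\epsilon$, because this change of weight alters $M$ by at most $\epsilon$.

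By translation we may take $s=0$. Given $v=(a,b)$, put $w_0=\chi(t)(0,e^{-Bt}b)$ for $t>0$ and $w_0=-\chi(t)(e^{Bt}a,0)$ for $t<0$, where $\chi$ is a smooth compactly supported function with $\chi(0)=1$. Then $w_0$ jumps by $v$ at $0$. Elsewhere it solves the equation up to a compactly supported error bounded by $C|v|$.

Removing this error and using (R1), we get a solution $w$ on $\mathbb R\setminus\{0\}$ with jump $v$ and $|w(t)|\le C_\rho e^{\tau t-\epsilon|t|}|v|$. It is the only solution in $L^2_\tau$ with this jump. Hence $v=w(0+)-w(0-)$ is the required direct decomposition. Any half-line solution of class $L^2_\tau$, extended by zero, is of this form, which gives the exponential bounds.

For two coefficients $M,\tilde M$, the difference of these solutions has no jump and has forcing $(M-\tilde M)w$. Continuity follows from (4.1), (R1) and the decay of $w$. ∎

## 5. Bounded clusters: proof of Theorem III

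### 5.1. A Lyapunov form for the averaged operator

**Lemma 5.1.** *Given $L\ge1$ and $n_0$, there is $c_0>0$ with the following property. Let $T,D$ be real square matrices of any size, with $T$ symmetric and $\|D\|\le L$. Suppose $T$ has at most $n_0$ eigenvalues in $[-3L,3L]$. Then there are $\xi\in[-\frac12,\frac12]$ and a symmetric $J$ with $c_0\le|J|\le c_0^{-1}$ and*

$$\langle J(T+D-\xi)v,v\rangle\ge c_0\langle(1+|T|)v,v\rangle\quad\text{for all }v.$$

*Proof.* Constants depend only on $L$ and $n_0$. Let $p=1_{[-3L,3L]}(T)$. The matrix $T+6Lp$ has no spectrum in $(-3L,3L)$. So for $|\operatorname{Re}\zeta|<1$, the inverse $\mathcal R(\zeta)=(T+6Lp+D-\zeta)^{-1}$ exists and has norm at most $C/(1+|\operatorname{Im}\zeta|)$. We have

$$T+D-\zeta=(1-6Lp\mathcal R(\zeta))\,\mathcal R(\zeta)^{-1}.$$

Since $\operatorname{rank}p\le n_0$, the determinant $h(\zeta)$ of the first factor satisfies

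$$|h(\zeta)-1|\le C/(1+|\operatorname{Im}\zeta|).\tag{5.1}$$

By Cramer's rule on $\operatorname{ran}p$, the inverse of that factor has norm at most $C/|h(\zeta)|$.

The holomorphic functions in the strip that satisfy (5.1) form a compact family, by Montel's theorem. Each has finitely many zeros in $|\operatorname{Re}\zeta|\le\frac12$, so it is bounded away from zero on some vertical line there. By (5.1), nearby members satisfy half of that bound on the same line. Compactness gives a lower bound independent of $h$. Thus for a suitable $\xi$, the matrix $\mathcal A=T+D-\xi$ satisfies

$$\|(\mathcal A+iy)^{-1}\|\le C/(1+|y|),\qquad y\in\mathbb R.$$

Let $\pi_\pm$ be the Riesz projections of $\mathcal A$ for $\pm\operatorname{Re}\zeta>0$. Put $\mathcal G(s)=\pm e^{-s\mathcal A}\pi_\pm$ for $\pm s>0$. Its Fourier transform is $(\mathcal A+iy)^{-1}$. Define a symmetric $J_0$ by

$$\langle J_0v,v\rangle=\int_{\mathbb R}\operatorname{sign}(s)\,|\mathcal G(s)v|^2\,ds.$$

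Then $\|J_0\|\le C$ by Plancherel's theorem, and $2\langle J_0\mathcal Av,v\rangle=|\pi_+v|^2+|\pi_-v|^2\ge\frac12|v|^2$.

Put $\beta=1/(16L)$ and $J=J_0+\beta\operatorname{sign}T$. Since $\|D-\xi\|\le2L$,

$$\langle J\mathcal Av,v\rangle\ge\beta\langle(1+|T|)v,v\rangle.$$

If $Jv=\mu v$, the left side equals $\mu\langle\mathcal Av,v\rangle$, which is at most $2L|\mu|\langle(1+|T|)v,v\rangle$. Hence $|J|\ge\beta/(2L)$. ∎

### 5.2. Averaging

**Proposition 5.2.** *Assume (BC), and let $L\ge1$ and $\|\bar V\|\le L$. There are $\epsilon_0>0$, cone data at levels $\pm\rho$ along a sequence $\rho\to\infty$, and linear maps $\mathcal Y_\pm$ from $L(H)$ to the self-adjoint operators on $X$, such that:*

1. $\rho\|\mathcal Y(W)\|+\|\mathcal Y(W)\Lambda\|\le C\|W\|$.
2. *For each $L_1$ and all large $\rho$, the triples $(M_V,\mathcal Y(W),\mathcal Y(\dot W))$ satisfy the cone inequality whenever*
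$$\|V\|\le L,\qquad\|W\|\le L_1,\qquad\|\dot W-(V-\bar V)\|\le\epsilon_0.$$

*Proof.* By (BC), there are $n_0$ and arbitrarily large $\rho$ such that $A$ has at most $n_0$ eigenvalues within distance $9L$ of $\rho^2$. Let $\Pi_1=1_{[\rho-1,\rho+1]}(\Lambda)$. Apply Lemma 5.1 on $\operatorname{ran}\Pi_1$ to

$$T=\rho(\Lambda-\rho),\qquad D=\rho\,\Pi_1M_{\bar V}\Pi_1,$$

and put $\tau=\rho+\xi/\rho$. Extend $J$ by $\operatorname{sign}(\Lambda-\rho)$ on the rest of $H\times0$, and by $-c_0/2$ on $0\times H$. Let $\tilde\Lambda=\tau$ on $\operatorname{ran}\Pi_1$ and $\tilde\Lambda=\Lambda$ on $\ker\Pi_1$. This is a cone datum. With $\|w\|_*^2=\langle(1+\rho|\Lambda-\rho|)w,w\rangle$, it satisfies

$$\rho\langle J(\Lambda-\tau)w,w\rangle+\rho\langle JM_{\bar V}\Pi_1w,\Pi_1w\rangle\ge\tfrac{c_0}4\|w\|_*^2.\tag{5.2}$$

For $1\le R\le\rho$, let $\Pi_0=1_{[\rho-R/\rho,\,\rho+R/\rho]}(\Lambda)$. Write $w_0=\Pi_0w$, $w_1=(\Pi_1-\Pi_0)w$ and $w_2=\Pi_1^\perp w$. For $\Xi=\mathrm{id}$ and for $\Xi=\sigma J$,

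$$\rho^{1/2}|\Gamma\Xi w_0|\le C|w|,\qquad\rho^{1/2}|\Gamma\Xi w_1|\le CR^{-1/2}\|w\|_*,\qquad\rho^{1/2}|\Gamma\Xi w_2|\le C\rho^{-1/2}\|w\|_*.\tag{5.3}$$

The first two bounds hold because $\Xi$ preserves $\operatorname{ran}\Pi_1$. The third holds because $|\lambda|\,|\lambda-\rho|\ge\rho/C$ for the remaining eigenvalues $\lambda$ of $\Lambda$.

Since $\langle JM_Vv,v'\rangle=\langle V\Gamma v,\Gamma\sigma Jv'\rangle$, estimates (5.2) and (5.3) give

$$\rho\langle J(\Lambda+M_V-\tau)w,w\rangle\ge\big(\tfrac{c_0}4-CR^{-1/2}\big)\|w\|_*^2+\rho\langle JM_{V-\bar V}w_0,w_0\rangle.$$

Define $\mathcal Y$ by $\langle\mathcal Y(W)w,w\rangle=-2\langle JM_Ww_0,w_0\rangle$. Then assertion 1 holds. The term $\frac\rho2\langle\mathcal Y(\dot W)w,w\rangle$ cancels the last term above, up to $C\epsilon_0|w|^2$.

Finally, (5.3) gives $|\Pi_0(\Lambda+M_V-\tau)w|\le CR\rho^{-1}\|w\|_*$. Since $\mathcal Y(W)=\Pi_0\mathcal Y(W)\Pi_0$, we obtain

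$$\rho\,\mathcal I\big(w,M_Vw;\mathcal Y(W),\mathcal Y(\dot W)\big)\ge\big(\tfrac{c_0}4-CR^{-1/2}-C\epsilon_0-CL_1R\rho^{-1}\big)\|w\|_*^2.$$

Choose $R$ large and $\epsilon_0$ small, independently of $L_1$, and then take $\rho$ large. At level $-\rho$, use the mirror datum and $\mathcal Y_-=\iota\mathcal Y\iota$, and apply (M) with $-W$ in place of $W$. ∎

### 5.3. Proof of Theorem III

(1) Choose $T$ so that all averages of $V$ over intervals of length $T$ are within $\epsilon_0$ of $\bar V$. Put

$$W(t)=-\int_0^T\Big(1-\frac sT\Big)\big(V(t+s)-\bar V\big)\,ds,\qquad\text{so that}\qquad W'(t)=V(t)-\frac1T\int_t^{t+T}V.\tag{5.4}$$

Proposition 5.2 and Lemma 4.4, with $Y=\mathcal Y(W(t))$, give the dichotomies.

Let $w$ be a solution on $[0,\infty)$ that decays faster than every exponential, with $w(0)=(a,b)$. Integrating (4.3) at level $-\rho$ gives

$$q_-(0)\le-\gamma\int_0^\infty e^{-2\tau_-t}|w|^2\,dt.$$

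As $\rho\to\infty$, we have $q_-(0)\to\frac{c_0}2|a|^2+|b|^2$. Hence $w(0)=0$, and the same inequality gives $w=0$.

(2) We let a solution climb slowly through the spectrum, as in [Mes91, FK23]. Since (BC) fails, there is $R$ such that the number of eigenvalues in $[3Ri,3R(i+1))$ tends to infinity with $i$. For large $i$, move them so that they are equally spaced in that interval. This defines a bounded $\bar V$ such that $A+\bar V$ has orthonormal eigenvectors $e_j$ with eigenvalues $\nu_j^2\uparrow\infty$, where $\nu_j>0$ and $\nu_{j+1}^2-\nu_j^2\to0$.

Let $t_1=0$ and $t_{j+1}=t_j+j\nu_{j+1}$. Fix a smooth $\alpha:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$, and rescale it to each $[t_j,t_{j+1}]$. On that interval put

$$\nu=(1-\alpha)\nu_j+\alpha\nu_{j+1},\qquad e=\cos\tfrac{\pi\alpha}2\,e_j+\sin\tfrac{\pi\alpha}2\,e_{j+1},\qquad u=\exp\Big(-\int_0^t\nu\Big)e.$$

Then, as $t\to\infty$,

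$$\frac{u''-(A+\bar V)u}{|u|}=(\nu^2-A-\bar V)e-\nu'e-2\nu e'+e''\to0.$$

Extend $u$ evenly and round off the corner at $0$, keeping $u\ne0$. Then $u''=(A+V)u$ with

$$V(t)=\bar V+|u|^{-2}\langle\cdot,u\rangle\big(u''-(A+\bar V)u\big),$$

and $V(t)\to\bar V$ as $|t|\to\infty$. The corresponding $w$ decays faster than every exponential at both ends. So $E^-_\tau\cap E^+_\tau\ne0$ for every $\tau$. ∎

**Remark 5.3.** This example can be realized by a matrix potential on a five-dimensional cylinder with periodic boundary conditions. Take the flat four-torus with eigenvalues $|k|^2+\vartheta j^2$, where $k\in\mathbb Z^3$, $j\in\mathbb Z$ and $\vartheta>0$ is irrational. Every positive integer congruent to $1$ modulo $4$ is a sum of three squares, and $\vartheta j^2$ is dense modulo $4$. So the gaps tend to zero and $\bar V=0$ will do. Let the $e_j$ be plane waves multiplied alternately by the two basis vectors of $\mathbb C^2$. Then $|u(t,x)|$ is independent of $x$, and the formula for $V$ can be read pointwise.

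## 6. Diophantine frequencies: a reversible normal form

Write $\partial=\omega\cdot\partial_\theta$. In this section $O(\cdot)$ refers to each $C^s(\mathbb T^m)$ norm.

**Proposition 6.1.** *Let $A$ be as in Section 2.1, let $\omega$ be Diophantine, and let $V\in C^\infty(\mathbb T^m;L(H))$ satisfy $V(-\theta)=V(\theta)^*$. For every large $\rho$ there are cone data at levels $\pm\rho$ and self-adjoint $Y_\pm(\theta)$, with $Y=O(\rho^{-1/2})$ and $Y\Lambda=O(\rho^{1/2})$, such that the triples $(M_{V(\theta)},Y(\theta),\partial Y(\theta))$ satisfy the cone inequality.*

We need two standard facts about the equation $i\alpha\Theta-(S_1\Theta-\Theta S_2)=R$, where $\alpha$ is real and $S_1,S_2$ are self-adjoint.

- If $\alpha\ne0$, it has a unique bounded solution, and $\|\Theta\|\le\|R\|/|\alpha|$. For $\alpha>0$ the solution is $-i\int_0^\infty e^{-\alpha s}e^{-isS_1}Re^{isS_2}ds$.
- Suppose one spectrum lies in an interval and the other is at distance at least $g>0$ from that interval. Then for every $\alpha$ there is a unique bounded solution, and $\|\Theta\|\le2\|R\|/g$. This is the *separation bound*; compare [DK70]. To prove it, split the second spectrum into its parts above and below the interval, and use the analogous integral with real exponents.

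*Proof of Proposition 6.1.* For operator functions on $\mathbb T^m$, put $E^\dagger(\theta)=\sigma E(-\theta)^*\sigma$. This involution reverses products and satisfies $(\partial E)^\dagger=-\partial(E^\dagger)$. It fixes $\Lambda$ and $M_V$.

We claim that for each $j\ge1$ and large $\rho$ there are a constant self-adjoint $\Lambda_j$ and functions $Z_j,E_j$ such that:

1. $\Lambda_j-\Lambda=\Pi(\Lambda_j-\Lambda)\Pi=O(\rho^{-1/2})$.
2. $Z_j^{\pm1}-\mathrm{id}=O(\rho^{-1/2})$, and its products with $\Lambda$ on either side are $O(\rho^{1/2})$.
3. $Z_j^{-1}(\Lambda+M_V)Z_j-Z_j^{-1}\partial Z_j=\Lambda_j+E_j$, with $E_j^\dagger=E_j=O(1)$.
4. $p_jE_j=O(\rho^{-j/2})$, where $p_j$ is the spectral projection of $\Lambda_j$ for $|\lambda-\rho|\le4^{-j}\rho$.

For $j=1$ take $\Lambda_1=\Lambda$, $Z_1=\mathrm{id}$ and $E_1=M_V$.

*The homological equation.* Assume the claim for $j$. Write $\varepsilon=\rho^{-j/2}$, $E=E_j$ and $p=p_j$. Let $q\le p$ be the spectral projection of $\Lambda_j$ for the concentric window of half the width. Since $p\le\Pi$, both projections are fixed by $\dagger$. Hence also $Ep=O(\varepsilon)$. Put

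$$R=qE+q^\perp Eq=O(\varepsilon),\qquad D=p\bar Rp,$$

where $\bar R$ is the mean of $R$ over $\mathbb T^m$. Then $R^\dagger=R$. Because $\sigma=\mathrm{id}$ on $\operatorname{ran}\Pi$, the operator $D$ is self-adjoint. This is where the symmetry hypothesis is used.

We solve

$$\partial\Theta-[\Lambda_j,\Theta]=R-D\tag{6.1}$$

in Fourier series. For nonzero modes, use the first fact and the Diophantine condition. The zero mode of the right side is $q\bar Rp^\perp+p^\perp\bar Rq$; solve for these two blocks by the separation bound, and set the other blocks to zero. Applying the separation bound to all modes, we find

$$\Theta=O(\varepsilon),\qquad q\Theta p^\perp=O(\varepsilon/\rho),\qquad q^\perp\Theta q^\perp=0.$$

By uniqueness, $\Theta$ is real and $\Theta^\dagger=-\Theta$. Equation (6.1) gives $[\Lambda_j,\Theta]=O(\varepsilon)$. Together with $\Theta=q\Theta+q^\perp\Theta q$, this shows that $\Lambda\Theta$ and $\Theta\Lambda$ are $O(\rho\varepsilon)$.

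*The new remainder.* Put $Z_{j+1}=Z_je^\Theta$ and $\Lambda_{j+1}=\Lambda_j+D$. We have

$$e^{-\Theta}\Lambda_je^\Theta-e^{-\Theta}\partial e^\Theta=\Lambda_j+\int_0^1e^{-s\Theta}(D-R)e^{s\Theta}\,ds.$$

Therefore the identity in item 3 holds with

$$E_{j+1}=q^\perp Eq^\perp+E\Theta-\Theta E+O(\varepsilon^2).$$

The symmetry $E_{j+1}^\dagger=E_{j+1}$ follows from $(e^\Theta)^\dagger=e^{-\Theta}$. Next,

$$qE_{j+1}=qE\Theta-q\Theta\,pE-q\Theta p^\perp E+O(\varepsilon^2)=O(\varepsilon^2+\varepsilon/\rho).$$

The operator $\Omega=p_{j+1}q^\perp$ satisfies $\Lambda_{j+1}\Omega-\Omega\Lambda_j=p_{j+1}Dq^\perp$. So $\Omega=O(\varepsilon/\rho)$ by the separation bound. Hence $p_{j+1}E_{j+1}=O(\varepsilon^2+\varepsilon/\rho)=O(\rho^{-(j+1)/2})$, and the claim follows.

*The cone datum.* Take $j=2d+1$. Since $\operatorname{rank}\Pi=O(\rho^d)$, there is $\tau\in[\rho-1,\rho+1]$ with $\operatorname{dist}(\tau,\operatorname{spec}\Lambda_j)\ge\rho^{-d}/C$. Let $c_0=1$ and $\tilde\Lambda=\Lambda_j$. Let $J=\operatorname{sign}(\Lambda_j-\tau)$ on $H\times0$ and $J=-\frac12$ on $0\times H$. Then

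$$\langle J(\Lambda_j-\tau)y,y\rangle\ge C^{-1}\big(\rho^{-d}|y|^2+\rho|p_j^\perp y|^2\big),$$

$$|\langle JE_jy,y\rangle|\le C\big(\rho^{-d-1/2}|y|^2+|p_j^\perp y|^2\big).$$

Define $Y$ by $J+Y=(Z_j^{-1})^*JZ_j^{-1}$. For $w=Z_jy$, item 3 gives

$$\mathcal I(w,M_Vw;Y,\partial Y)=\langle J(\Lambda_j+E_j-\tau)y,y\rangle\ge C^{-1}\rho^{-d}|w|^2.$$

The bounds on $Y$ follow from items 1 and 2 and from $[J,\Lambda_j]=0$. For level $-\rho$, repeat the construction with $-\omega$ and apply (M). ∎

## 7. Existence and smoothness of a center manifold

**Assumptions.**

**(H1)** The unit chords $(k-k')/|k-k'|$, for distinct $k,k'\in K$, form a relatively compact subset of $X$.

Under (H1), fix a finite-rank spectral projection $P_0$ of $\Lambda$ with

$$|k-k'|\le2|P_0(k-k')|,\qquad k,k'\in K.\tag{7.1}$$

**(H2)** Along a sequence $\rho\to\infty$, there are cone data at levels $\pm\rho$ and $C^1$ maps $Y_\pm$ from $\operatorname{ran}P_0$ to the self-adjoint operators. They are supported in a fixed ball, $Y\Lambda$ is norm continuous, and

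$$\sup\big(\|Y\|+\rho^{-1}\|Y\Lambda\|+\rho^{-1}\|DY\|\big)=o(1).$$

Put $Y(z)=Y(P_0z)$ and $\dot Y(z)=DY(P_0z)P_0(\Lambda z+N(z))$. The triples $(DN(k),Y(k),\dot Y(k))$, $k\in K$, satisfy the cone inequality.

Note that $(Y(z),\dot Y(z))$ is small, uniformly in $z\in X$.

**Proposition 7.1.** *If (H1) and (H2) hold, then $\mathcal K$ admits a center reduction.*

### 7.1. The modified equation

By (H1), $|\Pi_\pm(k-k')|\le o(1)|k-k'|$ on $K$. So the map $P_0k\mapsto Sk$ has Lipschitz constant $o(1)$. By Kirszbraun's theorem and projection onto a ball, it extends to a bounded map

$$\psi_0:\operatorname{ran}P_0\to\operatorname{ran}(\Pi_++\Pi_-)$$

with the same constant. Let $\psi$ be a mollification of $\psi_0$, to be specified, and put $\Psi(z)=Sz-\psi(P_0z)$. For large $\rho$ we have $P_0\Psi=0$.

For $G:X\to X$ and points $z_1,z_2$ with $w=z_1-z_2\in D(\Lambda)$, write

$$\mathcal I[G]=\mathcal I\big(w,G(z_1)-G(z_2);Y(z_1),\dot Y(z_1)\big).$$

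This expression is affine in $G$. We fix $\rho$ large, independently of the mollification. Lemma 4.2(a) and (H1) then give:

- $\mathcal I[N+\kappa_0\Psi]\ge|w|^2$ for all $z_1,z_2$;
- $\mathcal I[N]\ge|w|^2$ whenever $|\Pi w|\le|w|/2$;
- $|\Pi(k-k')|\le|k-k'|/4$ on $K$.

By (H2), continuity and the compactness of $K$, there is $\delta_1>0$ such that $\mathcal I[N]\ge\frac\gamma2|w|^2$ whenever $d_K(z_1)\le\delta_1$ and $|w|\le\delta_1$. Put $\delta_2=\delta_1/10$. If $d_K(z_1),d_K(z_2)\le\delta_2$ and $|w|\ge\delta_1$, the third item gives $|\Pi w|\le|w|/2$, so the second item applies. Interpolating with the first item, we obtain for constants $c$

$$\mathcal I[N+c\Psi]\ge\tfrac\gamma2|w|^2\quad\text{if }c=\kappa_0,\quad\text{or if }0\le c\le\kappa_0\text{ and }d_K(z_1),d_K(z_2)\le\delta_2.\tag{7.2}$$

We now let $c$ pass from $0$ to $\kappa_0$ on a logarithmic scale. Given $\epsilon>0$, choose $\delta_0\in(0,\delta_2/4)$ and a smooth function $\varphi$ with

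$$\varphi=0\text{ on }(-\infty,2\delta_0],\qquad\varphi=1\text{ on }[\delta_2/2,\infty),\qquad0\le\varphi'(s)\le\epsilon/s\text{ for }s>0.$$

Take a smooth $1$-Lipschitz function $\tilde d$ on $X$ with $|\tilde d-d_K|\le\delta_0$. For example, with a fine finite net $\{k_i\}$ in $K$ and large $\mu$, take

$$\tilde d(z)=-\mu^{-1}\log\sum_i\exp\Big(-\mu\sqrt{|z-k_i|^2+\mu^{-2}}\Big).$$

Put $\kappa=\kappa_0\varphi(\tilde d)$, and choose the mollification so that $|\psi-\psi_0|\le\delta_0$. Since $S-\psi_0P_0$ vanishes on $K$, we have $|\Psi|\le C\max(\tilde d,2\delta_0)$.

Given $z_1,z_2$, let $\{i,j\}=\{1,2\}$ with $\tilde d(z_i)\le\tilde d(z_j)$. Then

$$(\kappa\Psi)(z_1)-(\kappa\Psi)(z_2)=\kappa(z_j)\big(\Psi(z_1)-\Psi(z_2)\big)+\big(\kappa(z_1)-\kappa(z_2)\big)\Psi(z_i).$$

The last term has norm at most $C\kappa_0\epsilon|w|$. If $\kappa(z_j)<\kappa_0$, both points are within $\delta_2$ of $K$. So (7.2) always applies with $c=\kappa(z_j)$.

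For small $\epsilon$, the maps

$$G_s=N+\big((1-s)\kappa_0+s\kappa\big)\Psi,\qquad0\le s\le1,$$

are therefore Lipschitz and $C^1$, and satisfy

$$\mathcal I[G_s]\ge\tfrac\gamma4|w|^2\quad\text{for all }z_1,z_2\text{ and at both levels}.\tag{7.3}$$

Moreover $P_0G_s=P_0N$, and $G_1=N$ on $\{d_K\le\delta_0\}$.

Now replace $N$, in $G_s$ and in $\dot Y$, by the map $\tilde N$ belonging to a nearby $\tilde f$. Then $\|\tilde N-N\|_\infty+\operatorname{Lip}(\tilde N-N)$ is small, so (7.3) persists with $\gamma/8$. Everything in Sections 7.2 and 7.3 applies uniformly to these perturbed equations.

### 7.2. Construction of the manifold

Consider

$$z'=\Lambda z+G_s(z)+h.\tag{7.4}$$

Let $z_1,z_2\in\mathcal L$ solve (7.4) with forcings $h_1,h_2\in\mathcal L$, and let $P_0h_1=0$. Then $\frac d{dt}Y(z_1)=\dot Y(z_1)$. So (7.3) and Lemma 4.3 give, for $w=z_1-z_2$,

$$\|w\|_{\mathcal L}+|w(0)|\le C_\rho\big(|Pw(0)|+\|h_1-h_2\|_{\mathcal L}\big).\tag{7.5}$$

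We claim that (7.4) has a solution in $\mathcal L$ with $Pz(0)=p$, for every $p\in\operatorname{ran}P$ and every $h\in\mathcal L$ with $P_0h=0$.

For $s=0$, the map $\Lambda+G_0-\Lambda_*$ has Lipschitz constant $o(\rho)$. The claim then follows from Lemma 4.2(c) and the contraction principle.

Suppose the claim holds for $s$, with solution operator $\mathcal S_s(p,h)$. Then the equation for $s'$ reads

$$z=\mathcal S_s\big(p,\ h+(G_{s'}-G_s)(z)\big).$$

Here $P_0(G_{s'}-G_s)=0$ and $\operatorname{Lip}(G_{s'}-G_s)\le C_\rho|s'-s|$. By (7.5), the right side is a contraction when $|s'-s|$ is below a bound independent of $s$. Finitely many steps reach $s=1$.

Let $z(t;p)$ be the solution for $s=1$ and $h=0$, and put $\Phi(p)=z(0;p)$. By (7.5), $\mathcal M=\Phi(\operatorname{ran}P)$ is a Lipschitz graph over $\operatorname{ran}P$. It is invariant for the *modified equation* $z'=\Lambda z+G_1(z)$, because translations preserve $\mathcal L$. It contains all bounded entire solutions of that equation, and in particular it contains $K$. The flow on $\mathcal M$ is given by

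$$p'=P\big(\Lambda\Phi(p)+G_1(\Phi(p))\big),\tag{7.6}$$

where $P\Lambda$ is bounded.

### 7.3. Smoothness and asymptotic phase

Letting $z_2\to z_1$ along a line in (7.3) gives the cone inequality for $DG_1(z_1)$. By (4.2), the problem

$$w'=\big(\Lambda+DG_1(z(t;p))\big)w,\qquad w\in\mathcal L,\qquad Pw(0)=v\tag{7.7}$$

has at most one solution, and that solution has norm at most $C_\rho|v|$.

The quotients $(z(\cdot;p+\eta v)-z(\cdot;p))/\eta$ are bounded in $\mathcal L$ by (7.5). By (R1) they are relatively compact for locally uniform convergence. Every limit as $\eta\to0$ solves (7.7). So they converge, and $\Phi$ has the directional derivative $w(0)$, which is linear in $v$.

The same argument of compactness and uniqueness shows that $w(0)$ is continuous in $p$. Since $\operatorname{ran}P$ is finite-dimensional, $\Phi$ is $C^1$. By (7.5), $z(\cdot;p)$ changes by at most $C_\rho\|\tilde N-N\|_\infty$ in $\mathcal L$ under perturbation. So the argument also gives $\tilde\Phi\to\Phi$ in $C^1_{\rm loc}$ as $\tilde f\to f$.

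Now let $z$ be a bounded solution of the modified equation on $[0,\infty)$. Put $\hat z=\chi z$, where $\chi$ is smooth, vanishes for $t\le0$, and equals $1$ for $t\ge1$. Then $\hat z'=\Lambda\hat z+G_1(\hat z)+g$, where $g$ is bounded and vanishes for $t\ge1$. Thus $g\in L^2_{\tau_-}$. For $h\in L^2_{\tau_-}$ with $P_0h=0$, consider

$$v'=\Lambda v+G_s(\hat z+v)-G_s(\hat z)-g+h,\qquad v\in L^2_{\tau_-}.$$

The function $\hat z+v$ solves (7.4) with the forcing $(G_1-G_s)(\hat z)+h$, which takes values in $\ker P_0$. Hence (4.1) applies to the difference of two solutions. The continuation argument of Section 7.2 then gives a solution for $s=1$ and $h=0$.

The function $z_c=\hat z+v$ belongs to $\mathcal L$ and solves the modified equation, so it lies on $\mathcal M$. By (R1),

$$|z(t)-z_c(t)|=O(e^{\tau_-t})\quad\text{as }t\to\infty.\tag{7.8}$$

### 7.4. Proof of Proposition 7.1

Put $\Sigma^c=\mathcal M\cap\{d_K<2\delta\}$, with the vector field (7.6). Suppose an orbit on $\mathcal M$ is in $\Sigma^c$ at time $t$. By (7.5) and (R1), on $[t-1,t+1]$ it is within $C_\rho(\delta+\|\tilde N-N\|_\infty)$ of an orbit of $\mathcal K$.

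For small $\delta$ and small perturbations, it therefore solves the unmodified truncated equation on that interval. Then (R2) gives $|u(t)|\le r$, so the truncation is inactive. This proves (C2).

If $\delta\le\delta_0$, the solutions in (C3) and (C4) are bounded solutions of the modified equation. So (C3) follows from Section 7.2, and (C4) from (7.8). These arguments include $\tilde f$, and with Section 7.3 they give (C5).

Finally, apply Lemma 4.4 along the orbits of $\mathcal K$, using (H2). These orbits depend continuously on $k$, because $K\subset\mathcal M$. This gives a continuous trichotomy. By its definition, $X^c_k$ is the set of initial values of solutions in $\mathcal L$ of the linearized equation. By (7.7), this set is $T_k\mathcal M$. So (C1) holds. ∎

## 8. Proof of Theorems I and II

By Proposition 7.1, it suffices to verify (H1) and (H2).

### 8.1. Proof of Theorem I

By (R2), $\Gamma K$ is compact in $L^\infty$. So the norms of $H$ and $L^\infty$ induce the same topology on it, and $k\mapsto V(k)\in L(H)$ is norm continuous on $K$. By unique ergodicity, $V(z(t))$ has a uniform mean $\bar V$, which is the same for all $z\in\mathcal K$ and is attained uniformly in $z$.

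Let $L=\max(1,\operatorname{Lip}F)$ and apply Proposition 5.2. Fix $T$ such that all these averages over intervals of length $T$ are within $\epsilon_0/4$ of $\bar V$.

*Verification of (H1).* Let $z_1,z_2\in\mathcal K$. Their difference $w$ solves (2.2) with the coefficient

$$V_{12}(t)=\int_0^1DF\big(u_2(t)+s(u_1(t)-u_2(t))\big)\,ds.$$

Define $W$ by (5.4) for the function $V(z_1(t))$, and put $Y=\mathcal Y(W(t))$. By the first paragraph, there is $\delta_*>0$, independent of $\rho$ and of the pair, such that

$$|w(t)|\le\delta_*\quad\Longrightarrow\quad\|V_{12}(t)-V(z_1(t))\|\le\epsilon_0/2.$$

At such times Proposition 5.2 applies to $V_{12}(t)$. At all other times $|\Pi_\pm w(t)|\le|w(t)|/2$ for large $\rho$, because $K$ is compact, and Lemma 4.2(a) applies.

So the hypothesis of Lemma 4.3 holds at all times, with one $\rho$ for all pairs. By (R1) and (4.2),

$$\big||\Lambda|^{1/2}w(0)\big|\le C_\rho\|w\|_{\mathcal L}\le C_\rho|w(0)|.$$

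Since $\Lambda$ has compact resolvent, (H1) follows.

*Verification of (H2).* By (7.1), the vector field $v(P_0k)=P_0(\Lambda k+N(k))$ is Lipschitz on $P_0K$. Extend it to a bounded Lipschitz field on $\operatorname{ran}P_0$. Its flow $\phi_s$ agrees on $P_0K$ with the flow of $\mathcal K$.

By a partition of unity, choose a bounded Lipschitz map $g$ from $\operatorname{ran}P_0$ into a finite-dimensional subspace of $L(H)$, with

$$\|g(P_0k)-(V(k)-\bar V)\|\le\epsilon_0/4,\qquad k\in K.$$

The function $W_0=-\int_0^T(1-s/T)\,g\circ\phi_s\,ds$ is Lipschitz. Its derivative along $v$ is the continuous function

$$g_1=g-\frac1T\int_0^Tg\circ\phi_s\,ds.$$

On $P_0K$, this is within $3\epsilon_0/4$ of $V-\bar V$.

Let $W$ be a mollification of $W_0$ at scale $\eta$. Since $DW_0\,v=g_1$ almost everywhere, $DW\,v$ differs from the mollification of $g_1$ by at most $\eta\operatorname{Lip}W_0\operatorname{Lip}v$. For small $\eta$ we get

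$$\|DW(P_0k)\,v(P_0k)-(V(k)-\bar V)\|\le\epsilon_0,\qquad k\in K.$$

Multiply $W$ by a compactly supported cut-off equal to $1$ near $P_0K$. The function $W$ does not depend on $\rho$. So by Proposition 5.2, the maps $Y_\pm=\mathcal Y_\pm(W)$ satisfy (H2). ∎

### 8.2. Proof of Theorem II

The identity $AU=\partial^2U-F(U)$ shows that $\theta\mapsto z(\theta)$ is smooth into $X$. So $K$ is a compact embedded smooth manifold. Unit chords whose lengths tend to zero approach its compact unit tangent bundle, which gives (H1).

By (7.1), $\theta\mapsto P_0z(\theta)$ is also an embedding. Let $p\mapsto\theta(p)$ be a smooth left inverse on a tubular neighborhood of $P_0K$. Let $\chi$ be a cut-off with compact support in that neighborhood, equal to $1$ near $P_0K$.

The function $V(\theta)=D_uf(\cdot,U(\theta))$ is smooth and satisfies $V(-\theta)=V(\theta)^*$. Let $Y_\pm(\theta)$ be given by Proposition 6.1. Then the maps $p\mapsto\chi(p)Y_\pm(\theta(p))$ satisfy (H2), because their derivatives along the flow on $K$ are $\partial Y_\pm$. ∎
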